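# A short proof of the Kozma–Tóth central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the central limit theorem for random walks in doubly stochastic random environment under the $\mathcal H_{-1}$ condition, including convergence of the covariance and the bounds on it. The key step is an averaging inequality for cocycles. It shows that any weak limit of approximate correctors is negligible along the walk. The proof uses no Kipnis–Varadhan theorem, sector condition, self-adjointness criterion, stream tensor or heat kernel estimate.

## 1. Introduction

### The theorem

Let $(\Omega,\mathcal F,\pi)$ be a probability space with an ergodic measure-preserving action $(\tau_x)_{x\in\mathbb Z^d}$. Let $\mathcal E=\{k\in\mathbb Z^d:|k|=1\}$; sums over $k$ run over $\mathcal E$. Given measurable rates $p_k:\Omega\to[0,s^*]$, put
$$
q_k=p_{-k}\circ\tau_k,\qquad s_k=\frac{p_k+q_k}{2},\qquad \psi=\sum_k k\,s_k,\qquad \varphi=\sum_k k\,\frac{p_k-q_k}{2}.
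$$
Under $\mathbf P_\omega$, the walk $X_t$ starts at $0$ and jumps from $x$ to $x+k$ at rate $p_k(\tau_x\omega)$. The annealed law of $(\omega,X)$ is $\mathbf P=\pi(d\omega)\mathbf P_\omega$. The environment seen from the walker is $\eta_t=\tau_{X_t}\omega$.

Write $\langle\cdot,\cdot\rangle$ for the inner product of the real space $L^2=L^2(\pi)$. The spectral measure $\mu_f$ of $f\in L^2$ is the measure on the torus defined by $\langle f,f\circ\tau_x\rangle=\int e^{ix\cdot\theta}\mu_f(d\theta)$. Put
$$
\gamma(\theta)=\sum_{j=1}^d(1-\cos\theta_j),\qquad \|f\|_{-1}^2=\int\gamma^{-1}\,d\mu_f\in[0,\infty].
$$
We assume:

* **(B)** Bistochasticity: $\sum_kp_k=\sum_kq_k$ almost surely.
* **(E)** Ellipticity: $s_k\ge s_*>0$ almost surely, for all $k$.
* **(H)** The $\mathcal H_{-1}$ condition: $\|\varphi_i\|_{-1}<\infty$ for $i=1,\dots,d$.

These are the hypotheses of [KT]. Their no-drift condition is contained in (H), because $\mu_f(\{0\})=(\int f\,d\pi)^2$.

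Since $\psi_i=s_{e_i}-s_{e_i}\circ\tau_{-e_i}$, we have $\mu_{\psi_i}=2(1-\cos\theta_i)\mu_{s_{e_i}}$, so $\|\psi_i\|_{-1}<\infty$ as well. Define symmetric matrices $\widetilde C,\widetilde D$ by
$$
a\cdot\widetilde Ca=\|a\cdot\varphi\|_{-1}^2,\qquad a\cdot\widetilde Da=\|a\cdot\psi\|_{-1}^2\qquad(a\in\mathbb R^d).
$$

**Theorem.** *Assume (B), (E) and (H).*

*(i) The limits $(\sigma^2)_{ij}=\lim_{t\to\infty}t^{-1}\mathbf E[X^i_tX^j_t]$ exist, and*
$$
2s_*I\le\sigma^2\le 6s^*I+3s_*^{-1}(\widetilde C+\widetilde D).
$$

*(ii) Let $W$ be a centred Brownian motion with covariance matrix $\sigma^2$. For all $t_1,\dots,t_m\ge0$ and all bounded continuous $\Phi:\mathbb R^{md}\to\mathbb R$,*
$$
\lim_{T\to\infty}\int\Big|\mathbf E_\omega\Phi\Big(\frac{X_{Tt_1}}{\sqrt T},\dots,\frac{X_{Tt_m}}{\sqrt T}\Big)-\mathbf E\,\Phi(W_{t_1},\dots,W_{t_m})\Big|\,d\pi(\omega)=0 .
$$

This is Theorem 1 of [KT], with their constant $24$ replaced by $3$. If the Fourier integrals in [KT] are read with unnormalised Lebesgue measure, their matrices are $(2\pi)^d$ times ours, and our bound still implies theirs.

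### Earlier proofs

The lattice problem goes back to Kozlov [K]. Condition (H) is equivalent to the existence of a stationary square-integrable stream tensor. Komorowski, Landim and Olla [KLO, Theorem 3.6] proved the central limit theorem for a stream tensor in $L^{\max\{2+\delta,d\}}$.

Kozma and Tóth [KT] proved it under (H). They use the non-reversible form of the Kipnis–Varadhan theorem [KV] and an extension of the relaxed sector condition [HTV]. These reduce the problem to the essential skew-self-adjointness of an unbounded operator. They establish that with an auxiliary random walk and the heat kernel bound of Morris and Peres [MP].

The simplest previous proof known to us is due to Tóth. It appears in [T25] for $s_k\equiv1$, and in [T26] for general, even degenerate, $s_k$. It replaces the heat kernel bound by a truncation of the stream tensor. It still passes through the Kipnis–Varadhan theorem, the relaxed sector condition and essential skew-self-adjointness. Tóth [T18] also proved an almost sure central limit theorem for a stream tensor in $L^{2+\varepsilon}$, building on [KT]. We do not treat degenerate rates or almost sure convergence here.

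For diffusions, the analogous theorem is due to Oelschläger [O]. As Fehrman [F] explains, a corrector is easy to construct as a weak limit. The difficulty is to prove its uniqueness and its energy identity, which is the counterpart of the operator statement above.

### What is new

We show that this difficult step can be omitted. Take any weak subsequential limit $\chi$ of approximate correctors. Then $X_t+\chi(\omega,X_t)$ is a martingale, and $\|\chi(\cdot,x)\|_2=o(|x|)$ for deterministic $x$. The problem is to substitute the random point $X_t$ for $x$.

Lemma 1 below does this, using only that $\eta_t$ has law $\pi$. To our knowledge this argument is new. It replaces all of the operator theory in [KT, T25, T26]. It also makes the lower bound on $\sigma^2$, which has a separate proof in [KT, T26], an instance of Jensen's inequality.

The other ideas are classical. The corrector and its construction from resolvents come from [PV, K, O]. The forward–backward martingale decomposition is due to Lyons and Zheng [LZ]; see Wu [W] for the non-reversible case. Splitting according to whether $|X_t|\le K\sqrt t$ is as in [KT]. Lemma 1 is related to the device of comparing two values of a Sobolev function through an average over a ball [Ha], which Crippa and De Lellis [CD] applied along nearly incompressible flows.

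Besides textbook facts on Hilbert spaces and Markov chains, we use only Birkhoff's ergodic theorem and the martingale central limit theorem.

## 2. The averaging lemma

A *cocycle* is a measurable function $\chi:\Omega\times\mathbb Z^d\to\mathbb R$ such that, for almost every $\omega$,
$$
\chi(\omega,x+y)=\chi(\omega,x)+\chi(\tau_x\omega,y)\qquad\text{for all }x,y\in\mathbb Z^d.
$$
For an integer $R\ge0$ let $B_R=\{-R,\dots,R\}^d$ and
$$
\rho(R)=\max_{x\in B_R}\int|\chi(\omega,x)|\,d\pi(\omega).
$$

**Lemma 1.** *Let $\chi$ be a cocycle. Let $(\omega,Z)$ be a random element of $\Omega\times\mathbb Z^d$ such that $\omega$ and $\tau_Z\omega$ both have law $\pi$. Then*
$$
\mathbf E\big[\,|\chi(\omega,Z)|\,\mathbf 1_{\{Z\in B_R\}}\big]\le(2^d+1)\,\rho(2R).
$$

*Proof.* For every $y$ we have $\chi(\omega,Z)=\chi(\omega,Z+y)-\chi(\tau_Z\omega,y)$. Average this over $y\in B_R$. If $Z\in B_R$, the points $Z+y$ are distinct points of $B_{2R}$. Hence
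$$
|\chi(\omega,Z)|\,\mathbf 1_{\{Z\in B_R\}}\le\frac1{|B_R|}\sum_{x\in B_{2R}}|\chi(\omega,x)|+\frac1{|B_R|}\sum_{y\in B_R}|\chi(\tau_Z\omega,y)|.
$$
In every summand the lattice point is deterministic and the environment has law $\pi$. So every summand has expectation at most $\rho(2R)$. Finally, $|B_{2R}|\le2^d|B_R|$. ∎

## 3. Standard preliminaries

This section uses only (B) and (E). It therefore applies equally to the walk with rates $q_k$, for which $p$ and $q$ exchange roles and $s$ is unchanged.

### Summation by parts

Let $\nabla_ku=u\circ\tau_k-u$. The generator of $\eta$ is the bounded operator $Lu=\sum_kp_k\nabla_ku$. Let
$$
V=\{G=(G_k)_{k\in\mathcal E}:\ G_k\in L^2,\ \ G_{-k}\circ\tau_k=-G_k\},\qquad [G,H]=\sum_k\int s_kG_kH_k\,d\pi .
$$
Since $s_*\le s_k\le s^*$, this is a Hilbert space, and its norm $\|G\|_V=[G,G]^{1/2}$ is equivalent to the usual $L^2$ norm. It contains $\nabla u$ for every $u\in L^2$.

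For integrable functions $w_k$, shift invariance of $\pi$ and the substitution $k\to-k$ give
$$
\sum_k\int q_kw_k\,d\pi=\sum_k\int p_k\,(w_{-k}\circ\tau_k)\,d\pi .
$$
Let $G,H\in V$ and $u\in L^2$. Taking $w_k=G_kH_k$, and then $w_k=G_ku$, we get
$$
[G,H]=\sum_k\int p_kG_kH_k\,d\pi,\qquad [G,\nabla u]=-\Big\langle\sum_k(p_k+q_k)G_k,\,u\Big\rangle. \tag{1}
$$
Taking $w_k=w$ and using (B), we get $\int Lw\,d\pi=0$ for all $w\in L^1$. Thus $\eta$ is stationary under $\mathbf P$. Integrating the identity $L(u^2)=2uLu+\sum_kp_k(\nabla_ku)^2$ gives
$$
-\langle u,Lu\rangle=\tfrac12\|\nabla u\|_V^2. \tag{2}
$$
In particular, $Lu=0$ forces $u$ to be shift invariant, hence constant. So $\eta$ is ergodic.

### Time reversal

Fix $t>0$. Put $\check\omega=\eta_t$, and let $\check X$ be the right-continuous version of $r\mapsto X_{t-r}-X_t$ on $[0,t]$. *Under $\mathbf P$, the pair $(\check\omega,\check X)$ has the annealed law of the walk with rates $q$.*

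To see this, let $c=\sum_kp_k=\sum_kq_k$. Given $\omega$, a path that visits $0=x_0,\dots,x_n$, with holding times $h_0,\dots,h_n$ summing to $t$, has density
$$
\prod_{j=1}^np_{x_j-x_{j-1}}(\tau_{x_{j-1}}\omega)\ \exp\Big(-\sum_{j=0}^nh_j\,c(\tau_{x_j}\omega)\Big).
$$
Since $p_{y-x}(\tau_x\omega)=q_{x-y}(\tau_y\omega)$, this is also the density of the reversed path for the $q$-walk in the environment $\tau_{x_n}\omega$. The claim follows because $\tau_{x_n}$ preserves $\pi$.

### Martingales

We use the martingale central limit theorem in the following form [JS, Chapter VIII, §3]. Let $N^T$ be $\mathbb R^n$-valued square-integrable martingales starting at $0$. Suppose that for all $t,\varepsilon>0$, in probability as $T\to\infty$:

* the predictable bracket matrix of $N^T$ at time $t$ tends to $t\Sigma$, where $\Sigma$ is deterministic;
* the compensator of $\sum_{r\le t}|\Delta N^T_r|^2\mathbf 1_{\{|\Delta N_r^T|>\varepsilon\}}$ tends to $0$.

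Then $N^T$ converges in law to Brownian motion with covariance $\Sigma$.

For $G\in V$, define the sum of $G$ along the path, and its compensated version:
$$
J_t(G)=\sum_{0<r\le t,\ X_r\ne X_{r-}}G_{X_r-X_{r-}}(\eta_{r-}),\qquad M_t(G)=J_t(G)-\int_0^t\sum_k(p_kG_k)(\eta_r)\,dr .
$$

**Lemma 2.** *(a) Let $G^1,\dots,G^n\in V$. For almost every $\omega$, under $\mathbf P_\omega$, the process $t\mapsto T^{-1/2}(M_{Tt}(G^i))_{i\le n}$ converges in law to Brownian motion with covariance $([G^i,G^j])_{i,j}$.*

*(b) For $G\in V$ we have $\mathbf E M_t(G)^2=t\|G\|_V^2$. The variables $M_t(G)^2/t$ are uniformly integrable under $\mathbf P$ along every sequence $t\to\infty$.*

*Proof.* The number of jumps in direction $k$ has compensator $\int_0^tp_k(\eta_r)\,dr$. So the $M(G^i)$ are local martingales with predictable brackets
$$
\int_0^t\sum_k(p_kG^i_kG^j_k)(\eta_r)\,dr .
$$
By stationarity and (1), this has $\mathbf P$-expectation $t[G^i,G^j]$. Hence they are square-integrable martingales for almost every $\omega$, and the variance formula holds.

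By the ergodic theorem, the bracket divided by $t$ tends almost surely to $[G^i,G^j]$. To check the jump condition, write $\mathbf G_k=(G_k^1,\dots,G_k^n)$. For every $K\in\mathbb N$, the ergodic theorem gives, almost surely,
$$
\limsup_{T\to\infty}\frac1T\int_0^{Tt}\sum_k\big(p_k|\mathbf G_k|^2\mathbf 1_{\{|\mathbf G_k|>\varepsilon\sqrt T\}}\big)(\eta_r)\,dr\le t\sum_k\int_{\{|\mathbf G_k|>K\}} p_k|\mathbf G_k|^2\,d\pi .
$$
The right side tends to $0$ as $K\to\infty$. By Fubini's theorem, both conditions hold under $\mathbf P_\omega$ for almost every $\omega$. This proves (a).

By (a), the nonnegative variables $M_t(G)^2/t$ converge in law under $\mathbf P$. Their means all equal $\|G\|_V^2$, which is the mean of the limit. This implies uniform integrability. ∎

## 4. Proof of the theorem

Fix $a\in\mathbb R^d$. Let $\ell\in V$ be the constant field $\ell_k=a\cdot k$, and let $f=\sum_kp_k\ell_k=a\cdot\varphi+a\cdot\psi$. Then
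$$
J_t(\ell)=a\cdot X_t,\qquad M_t(\ell)=a\cdot X_t-\int_0^tf(\eta_r)\,dr,\qquad\|\ell\|_V^2\le2s^*|a|^2 .
$$

For $u\in L^2$ and $w\in\{a\cdot\varphi,\ a\cdot\psi\}$, the spectral theorem for the shifts and the Cauchy–Schwarz inequality give $|\langle w,u\rangle|^2\le\|w\|_{-1}^2\int\gamma\,d\mu_u$. Also
$$
4\int\gamma\,d\mu_u=\sum_k\|\nabla_ku\|_2^2\le s_*^{-1}\|\nabla u\|_V^2.
$$
Hence
$$
|\langle f,u\rangle|\le\kappa\|\nabla u\|_V\quad\text{for all }u\in L^2,\qquad\text{where }\ \kappa=\frac{\|a\cdot\varphi\|_{-1}+\|a\cdot\psi\|_{-1}}{2\sqrt{s_*}}. \tag{3}
$$
Condition (H) is used only through (3).

### Step 1. Second moments

By (3) and the Riesz representation theorem, there is $F\in V$ with $\|F\|_V\le\kappa$ and $[F,\nabla u]=\langle f,u\rangle$ for all $u\in L^2$. By (1), this means
$$
f=-\sum_k(p_k+q_k)F_k .
$$
Let $\check M_t$ be the $q$-walk version of $M_t(F)$, evaluated on the reversed pair $(\check\omega,\check X)$. By time reversal, Lemma 2(b) applies to the variables $\check M_t$, since it concerns only their individual laws.

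Reversing a jump changes the sign of its contribution to $J_t(F)$, because $F\in V$. Thus
$$
\check M_t=-J_t(F)-\int_0^t\sum_k(q_kF_k)(\eta_r)\,dr .
$$
It follows that $M_t(F)+\check M_t=\int_0^tf(\eta_r)\,dr$, and so
$$
a\cdot X_t=M_t(\ell+F)+\check M_t .
$$
By Lemma 2(b), *the variables $(a\cdot X_t)^2/t$ are uniformly integrable along every sequence $t\to\infty$*. Moreover, for all $t>0$,
$$
\frac{\mathbf E(a\cdot X_t)^2}{t}\le(\|\ell\|_V+2\kappa)^2\le6s^*|a|^2+\frac3{s_*}\,a\cdot(\widetilde C+\widetilde D)a, \tag{4}
$$
where the last step uses $(x+y+z)^2\le3(x^2+y^2+z^2)$.

### Step 2. A corrector

For $\lambda>0$, the bounded operator $\lambda-L$ is coercive by (2), hence invertible. Let $u_\lambda$ solve $\lambda u_\lambda-Lu_\lambda=f$. By (2) and (3),
$$
\lambda\|u_\lambda\|_2^2+\tfrac12\|\nabla u_\lambda\|_V^2=\langle f,u_\lambda\rangle\le\kappa\|\nabla u_\lambda\|_V .
$$
So $\|\nabla u_\lambda\|_V\le2\kappa$ and $\|\lambda u_\lambda\|_2^2\le2\kappa^2\lambda$.

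Choose a sequence $\lambda\to0$ along which $\nabla u_\lambda$ converges weakly to some $g\in V$. Passing to the limit in $\sum_kp_k\nabla_ku_\lambda=\lambda u_\lambda-f$ and in $\int\nabla_ku_\lambda\,d\pi=0$ gives
$$
\sum_kp_k(\ell_k+g_k)=0,\qquad\int g_k\,d\pi=0. \tag{5}
$$

For each $x$, the function $u_\lambda\circ\tau_x-u_\lambda$ is a fixed finite sum of shifts of the functions $\nabla_ku_\lambda$. It therefore has a weak limit $\chi(\cdot,x)$ in $L^2$ along the same sequence. The cocycle identity is linear and passes to weak limits. So $\chi$ is a cocycle with $\chi(\cdot,k)=g_k$.

Telescoping along the path gives $J_t(g)=\chi(\omega,X_t)$. By (5), the compensator of $J_t(\ell+g)$ vanishes. Therefore
$$
a\cdot X_t+\chi(\omega,X_t)=M_t(\ell+g). \tag{6}
$$

### Step 3. The corrector is negligible

The weak and norm closures of a linear subspace coincide. So for every $\varepsilon>0$ there is $u\in L^2$ with $\|g_k-\nabla_ku\|_2\le\varepsilon$ for all $k$. Summing along a shortest lattice path from $0$ to $x$ gives
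$$
\|\chi(\cdot,x)-(u\circ\tau_x-u)\|_2\le\varepsilon|x|_1 .
$$
Thus $\rho(R)\le2\|u\|_2+\varepsilon dR$. Since $\varepsilon$ is arbitrary, $\rho(R)=o(R)$.

Both $\omega$ and $\tau_{X_t}\omega$ have law $\pi$. Fix $\delta,K>0$ and apply Lemma 1 with $Z=X_t$ and $R=\lceil K\sqrt t\,\rceil$. By Markov's inequality,
$$
\mathbf P\big(|\chi(\omega,X_t)|>\delta\sqrt t\big)\le\frac{(2^d+1)\,\rho(2R)}{\delta\sqrt t}+\frac{\mathbf E|X_t|^2}{K^2t}.
$$
The first term tends to $0$ as $t\to\infty$. By (4), applied to each coordinate, the second is at most a constant times $K^{-2}$, uniformly in $t$. Letting $t\to\infty$ and then $K\to\infty$, we obtain
$$
t^{-1/2}\chi(\omega,X_t)\longrightarrow0\quad\text{in }\mathbf P\text{-probability}. \tag{7}
$$

### Step 4. Conclusion

Let $G^i$ be the field $\ell+g$ obtained for $a=e_i$. Put
$$
N_t=(M_t(G^i))_{i\le d},\qquad(\sigma^2)_{ij}=[G^i,G^j].
$$
By (6) and (7), $(X_t-N_t)/\sqrt t\to0$ in $\mathbf P$-probability.

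*Proof of (ii).* Let $\xi_T=(X_{Tt_j}/\sqrt T)_{j\le m}$ and $\zeta_T=(N_{Tt_j}/\sqrt T)_{j\le m}$. The integral in (ii) is at most
$$
\mathbf E\big|\Phi(\xi_T)-\Phi(\zeta_T)\big|+\int\big|\mathbf E_\omega\Phi(\zeta_T)-\mathbf E\,\Phi(W_{t_1},\dots,W_{t_m})\big|\,d\pi(\omega).
$$
The first term tends to $0$, because $\xi_T-\zeta_T\to0$ in probability, $\zeta_T$ is tight, and $\Phi$ is bounded and uniformly continuous on compact sets. The second tends to $0$ by Lemma 2(a) and bounded convergence.

*Proof of (i).* By (ii), $X_t/\sqrt t$ converges in law under $\mathbf P$ to $\mathcal N(0,\sigma^2)$. By Step 1, $|X_t|^2/t$ is uniformly integrable along every sequence $t\to\infty$. Hence $t^{-1}\mathbf E[X^i_tX^j_t]\to(\sigma^2)_{ij}$, and (4) gives the upper bound.

By (5), the function $\sum_ia_iG^i_k$ has mean $a\cdot k$. So (E) and Jensen's inequality give
$$
a\cdot\sigma^2a=\sum_k\int s_k\Big(\sum_ia_iG^i_k\Big)^2d\pi\ \ge\ s_*\sum_k(a\cdot k)^2=2s_*|a|^2 .
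$$
This completes the proof. ∎

**Remark.** The variables $|X_t-N_t|^2/t$ tend to $0$ in probability and are uniformly integrable along every sequence $t\to\infty$. Hence $\mathbf E|X_t-N_t|^2=o(t)$. So the proof also gives the $L^2$ martingale approximation of the walk that [KT] and [T25] obtain from Kipnis–Varadhan theory.
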